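\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{teor}{Theorem}[section]
\newtheorem{defi}{Definition}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{rem}[teor]{Remark}
\newtheorem{ejems}[teor]{Examples}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bun}{Bun}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\NN}{\mathbb{N}}

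\begin{document}
\title{Products of smooth schemes with no K\"unneth formula\\ for quasi--coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If $X$ and $Y$ are quasi--compact and quasi--separated schemes over a field, the derived category of quasi--coherent sheaves on $X\times Y$ is the tensor product of those of $X$ and $Y$. The same holds for any two prestacks when one of the two categories is dualizable, and it is natural to ask whether any hypothesis is needed. We show that the formula can fail for smooth separated complex surfaces, and we determine all pairs of schemes locally of finite type for which it holds. The answer depends only on how many affine open sets are needed to cover the irreducible components. For one explicit pair of smooth non--separated curves it is independent of ZFC. As an application, the stack of vector bundles of rank at least two on a curve is not $1$-affine.
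\end{abstract}

\section{Introduction}

A basic property of derived categories of quasi--coherent sheaves is that they turn products of spaces into tensor products of categories. Let us recall what this means. Fix a field $k$ and, for a scheme or stack $X$ over $k$, let $D(X)$ be the presentable stable $\infty$-category of quasi--coherent complexes on $X$ (denoted $\mathrm{QCoh}(X)$ in \cite{GR}). The exterior product $(F,G)\mapsto F\boxtimes G$ induces a colimit preserving functor
$$\Psi:D(X)\otimes D(Y)\longrightarrow D(X\times Y),$$
whose source is Lurie's tensor product of $k$-linear presentable categories. We say that the \emph{K\"unneth formula} holds for $X$ and $Y$ when $\Psi$ is an equivalence. This formula underlies the description of functors between derived categories by integral kernels.

For quasi--compact separated schemes the formula goes back to To\"en \cite{To}, and Ben-Zvi, Francis and Nadler \cite{BFN} proved it for perfect stacks. The most general criterion known to us is that of Gaitsgory and Rozenblyum \cite[Chapter 3, Section 3.1]{GR}: the formula holds for two arbitrary prestacks as soon as one of the two categories is dualizable. This covers the case where one factor is a quasi--compact and quasi--separated scheme or, by Drinfeld and Gaitsgory \cite{DG}, a QCA stack in characteristic zero. There is a parallel formula for the abelian categories $Qcoh(X)$. It was established by Sch\"appi \cite{Sc} for Adams stacks, by Lowen, Ramos Gonz\'alez and Shoikhet \cite{LRS} for projective schemes and by Brandenburg \cite{Br} for quasi--compact and quasi--separated schemes.

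However, many spaces of interest, such as stacks of bundles and N\'eron models of tori, are only locally of finite type. The functor $\Psi$ is defined for all of them, and the statement that it is an equivalence involves no finiteness condition. So one is led to ask whether the K\"unneth formula is simply always true. As far as we know this has remained open, both for schemes and for general prestacks.

The purpose of this paper is to answer this question in the negative and, for schemes locally of finite type, to say exactly when the formula holds. For a locally noetherian topological space $T$, let $\ell(T)$ be the least cardinality of a cover of $T$ by quasi--compact open subsets. Let $\fb$ be the \emph{bounding number}, that is, the least cardinality of a set of functions $\NN\to\NN$ with no common eventual upper bound. One has $\aleph_1\leq\fb\leq 2^{\aleph_0}$ (see \cite{Bl}). Our main result (theorem \ref{teor.main}) is the following.

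\begin{teor}
Let $X$ and $Y$ be schemes locally of finite type over a field. The following assertions are equivalent:
\begin{enumerate}
\item $\Psi$ is an equivalence.
\item $\Psi$ is fully faithful.
\item $\Psi$ is essentially surjective.
\item Every quasi--coherent sheaf on $X\times Y$ is a quotient of a direct sum of exterior products of quasi--coherent sheaves.
\item For all irreducible components $X'$ of $X$ and $Y'$ of $Y$, either one of $X'$, $Y'$ is quasi--compact, or one of the cardinals $\ell(X')$, $\ell(Y')$ equals $\aleph_0$ and the other is less than $\fb$.
\end{enumerate}
\end{teor}

When condition 5 fails, the obstruction is an explicit coherent sheaf. Its construction (theorem \ref{teor.no maps}) allows one of the factors to be a stack:

\begin{teor}
Let $X$ be a quasi--separated algebraic stack and $Y$ a scheme, both locally of finite type over a field, and suppose that condition 5 above fails. Then there is a nonzero coherent sheaf $\cK$ on $X\times Y$ such that $\Hom(F\boxtimes G,\cK)=0$, for all quasi--coherent sheaves $F$ on $X$ and $G$ on $Y$. This sheaf is not in the essential image of $\Psi$.
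\end{teor}

Condition 5 is easy to test. In corollary \ref{cor.counterexamples} we see that the formula fails for the square of the N\'eron model of $\mathbb{G}_m$ over the complex affine line, which is a smooth separated surface, and that there are counterexamples over every field. For the affine lines with $\aleph_0$ and with $\aleph_1$ origins the formula is independent of ZFC (corollary \ref{cor.independence}). A counterexample among schemes locally of finite type must have an uncountable $\ell(X')$ or $\ell(Y')$, but there are consequences for spaces that are countable unions of quasi--compact ones. For instance, the stack of vector bundles of rank $n\geq 2$ on a curve is not $1$-affine in the sense of Gaitsgory \cite{Ga} (corollary \ref{cor.1-affine}). We point out that for stacks we prove only the negative half of the classification.

The alternative in condition 5 is familiar to topologists. After Dowker's example \cite{Do} of two CW complexes whose product is not a CW complex, it appeared in Gruenhage's work on products of sequential fans \cite{Gr}, and it is the form taken by Brooke-Taylor's characterization of the products of CW complexes that are CW complexes \cite{BT}. The combinatorial lemma \ref{lem.tame} below belongs to that circle of ideas and is not new. The other classical ingredient is Deligne's description \cite{De} of sections over an open set as morphisms out of ideal sheaves. Most of our work goes into extending it to products, to unbounded complexes and to schemes that are not quasi--compact.

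\section{Tame pairs and tensor products of categories}\label{sect.general}

In the rest of the paper $k$ is a field, and products and tensor products are taken over $k$. A \emph{scheme} is a scheme locally of finite type over $k$, and a \emph{stack} is a quasi--separated algebraic stack locally of finite type over $k$. Their underlying spaces are locally noetherian. Functors between derived categories are derived, and $\Hom$ denotes morphisms in the homotopy category. Note that $\ell(T)$ is either $1$ or infinite, for each nonempty locally noetherian space $T$.

\begin{lema}\label{lem.strata}
Let $T$ be a locally noetherian space and let $(T_i)_{i\in I}$ be an open cover indexed by a well--ordered set. For $x\in T$, let $\iota(x)$ be the least $i$ such that $x\in T_i$. Then the closures of the sets $\iota^{-1}(i)$, for $i\in I$, form a locally finite family.
\end{lema}
\begin{proof}
Let $O\subseteq T$ be a noetherian open set. The open sets $O\cap\bigcup_{i'\leq i}T_{i'}$ increase with $i$, and they do so strictly at each value that $\iota$ takes on $O$. Hence there are only finitely many such values. Finally, $O$ meets the closure of $\iota^{-1}(i)$ only if it meets $\iota^{-1}(i)$.
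\end{proof}

\begin{defi}
A pair of cardinals $(\kappa,\lambda)$ will be called \emph{tame} when, for every function $f:\kappa\times\lambda\to\NN$, there are functions $g:\kappa\to\NN$ and $h:\lambda\to\NN$ such that $f(i,j)\leq\max\{g(i),h(j)\}$, for all $i$ and $j$.
\end{defi}

\begin{lema}\label{lem.tame}
The pair $(\kappa,\lambda)$ is tame if, and only if, one of the two cardinals is finite, or one equals $\aleph_0$ and the other is less than $\fb$.
\end{lema}
\begin{proof}
If $\kappa$ is finite, take $h(j)=\max_if(i,j)$. If $\kappa=\aleph_0$ and $\lambda<\fb$, let $g$ be a common eventual bound of the functions $f(-,j)$, and let $h(j)$ bound the finitely many values $f(i,j)$ with $f(i,j)>g(i)$.

Tameness is symmetric and passes to smaller cardinals, so it remains to see that $(\aleph_0,\fb)$ and $(\aleph_1,\aleph_1)$ are not tame. Let $(f_j)_{j<\fb}$ be a family with no common eventual bound, and put $f(i,j)=f_j(i)+i$. If $g$ and $h$ existed, we would have $f_j(i)\leq g(i)$ for all $i>h(j)$, which is impossible. For the second pair, choose an injection $e_j:j\to\NN$ for each countable ordinal $j$. Put $f(i,j)=e_j(i)$ if $i<j$, and $f(i,j)=0$ otherwise. Any $g:\aleph_1\to\NN$ is constant on some countably infinite set $A$. If $j$ is larger than all elements of $A$, then $f(-,j)$ is unbounded on $A$, so no value of $h(j)$ will do.
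\end{proof}

We now turn to tensor products (see \cite[Section 4.8]{Lu} and \cite[Chapter 1]{GR}). Let $\cC$ and $\cD$ be $k$-linear presentable stable $\infty$-categories. The category $\cC\otimes\cD$ receives the universal $k$-bilinear functor $(P,Q)\mapsto P\odot Q$ that preserves colimits in each variable. Thus $\Psi(P\odot Q)=P\boxtimes Q$. If $\cC$ and $\cD$ are compactly generated, then $\cC\otimes\cD$ is compactly generated by the objects $P\odot Q$ with $P$ and $Q$ compact, and on these objects the mapping complexes are the tensor products of those of $\cC$ and $\cD$.

The next result is all that we need to know about objects of $\cC\otimes\cD$. It requires no finiteness hypothesis.

\begin{prop}\label{prop.elements}
Let $a:\cC\to D(k)$ and $b:\cD\to D(k)$ be $k$-linear colimit preserving functors, and let $N\in\cC\otimes\cD$. Each class in $H^0((a\otimes b)N)$ is the image of $s\otimes t$ under some morphism $P\odot Q\to N$, where $P\in\cC$, $Q\in\cD$, $s\in H^0(aP)$ and $t\in H^0(bQ)$.
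\end{prop}
\begin{proof}
Suppose first that $\cC$ and $\cD$ are compactly generated. Let $E(a)$ be the category of pairs $(P,s)$, with $P$ compact and $s\in H^0(aP)$, a morphism being a morphism in the homotopy category that preserves the given classes. It is essentially small and cofiltered. Indeed, two pairs both receive a morphism from their direct sum, and two morphisms $u,u':(P',s')\to(P,s)$ are equalized by the fibre of $u-u'$, to which $s'$ lifts. By Yoneda's lemma, $\varinjlim_{(P,s)}\Hom(P,F)=H^0(aF)$ for each compact $F$. Define $E(b)$ in the same way and consider the natural map
$$\varinjlim_{(P,s),(Q,t)}\Hom(P\odot Q,N)\longrightarrow H^0((a\otimes b)N).$$
Both sides are homological functors of $N$ that preserve direct sums. If $N=(F\odot G)[n]$, with $F$ and $G$ compact, then both sides are $\bigoplus_{p+q=n}H^p(aF)\otimes H^q(bG)$ and the map is bijective. These objects generate $\cC\otimes\cD$, so the map is always bijective.

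In general, there are $k$-linear colimit preserving functors $L:\widehat{\cC}\to\cC$ and $L':\widehat{\cD}\to\cD$ with compactly generated sources and fully faithful right adjoints. One can take $\widehat{\cC}=\mathrm{Ind}(\cC^\kappa)$, for a large regular cardinal $\kappa$ (cf. \cite{Po}). By the universal property, $L\otimes L'$ identifies $\cC\otimes\cD$ with the quotient of $\widehat{\cC}\otimes\widehat{\cD}$ by the localizing subcategory generated by the objects $F\odot G$ such that $LF=0$ or $L'G=0$. In particular $N\cong(L\otimes L')\widehat{N}$, for some $\widehat{N}$. We apply the first paragraph to $aL$, $bL'$ and $\widehat{N}$, and then apply $L\otimes L'$ to the resulting morphism.
\end{proof}

\begin{cor}\label{cor.sections}
Let $X$ be a stack, let $Y$ be a scheme and let $N\in D(X)\otimes D(Y)$. Let $A\to X$ be a smooth morphism from an affine scheme and let $V\subseteq Y$ be an affine open set. Each class in $H^0(A\times V,\Psi N)$ has the form $(\Psi\varphi)(s\otimes t)$, where $\varphi:P\odot Q\to N$, $s\in H^0(A,P)$ and $t\in H^0(V,Q)$.

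In particular, a quasi--coherent sheaf in the essential image of $\Psi$ is a quotient of a direct sum of exterior products of quasi--coherent sheaves.
\end{cor}
\begin{proof}
We apply proposition \ref{prop.elements} to $a=R\Gamma(A,-)$ and $b=R\Gamma(V,-)$, for which $a\otimes b\cong R\Gamma(A\times V,\Psi(-))$. If $\Psi N$ is a sheaf $W$, then $\Psi\varphi$ induces a morphism of sheaves $\mathcal{H}^0(P)\boxtimes\mathcal{H}^0(Q)\to\mathcal{H}^0(P\boxtimes Q)\to W$, which takes $s\otimes t$ to the given section.
\end{proof}

\section{Coherent sheaves with no maps from exterior products}\label{sect.negative}

A morphism out of an exterior product cannot vanish to arbitrarily prescribed orders along the sets $C_i\times\{y_j\}$, because its orders of vanishing are bounded by a function of $i$ and a function of $j$. The following result makes this precise.

\begin{teor}\label{teor.no maps}
Let $X$ be a stack and $Y$ a scheme, with irreducible components $X'$ and $Y'$ such that $(\ell(X'),\ell(Y'))$ is not tame. There is a nonzero coherent sheaf $\cK$ on $X\times Y$ such that $\Hom(F\boxtimes G,\cK)=0$, for all quasi--coherent sheaves $F$ on $X$ and $G$ on $Y$. It does not lie in the essential image of $\Psi$.
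\end{teor}
\begin{proof}
We give $X'$ and $Y'$ their reduced structures and apply lemma \ref{lem.strata} to a cover of $X'$ by quasi--compact open sets. The members of the cover with $\iota^{-1}(i)\neq\emptyset$ still cover $X'$. So we get a locally finite family $(C_i)_{i\in I}$ of nonempty closed subsets of $X'$, with $|I|\geq\ell(X')$. Doing the same on $Y'$, and choosing a closed point in each of the closed sets obtained, we get a locally finite family $(y_j)_{j\in J}$ of closed points of $Y'$, with $|J|\geq\ell(Y')$. Fix a function $f:I\times J\to\NN$ which shows that $(|I|,|J|)$ is not tame. Let $\fa_i\subseteq\cO_{X'}$ and $\fm_j\subseteq\cO_{Y'}$ be the radical ideals of $C_i$ and $y_j$, and put
$$\cK=\Ker\Big(\cO_{X'}\boxtimes\cO_{Y'}\longrightarrow\bigoplus_{i,j}\big(\cO_{X'}/\fa_i^{f(i,j)}\big)\boxtimes\big(\cO_{Y'}/\fm_j^{f(i,j)}\big)\Big).$$
The sum is locally finite, so the map is defined and $\cK$ is coherent. Since $Y'$ is not quasi--compact, it has positive dimension. Hence it has a nonempty open subset containing no $y_j$, and $\cK\neq0$.

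Suppose that $\theta:F\boxtimes G\to\cK$ is nonzero. Let $\eta$ be the generic point of $Y'$ and $L$ its function field. Each germ $t\in G_\eta$ gives a morphism $\theta_t:F\to\cO_{X'}\otimes_kL$ of quasi--coherent sheaves on $X$, and $\theta_{\beta t}=\beta\theta_t$ for $\beta\in\cO_{Y,\eta}$. As the rings of sections of $\cO_{Y'}$ embed in $L$, we can fix $t$ with $\theta_t\neq0$. Then there is a finite dimensional $k$-subspace $N\subseteq L$ such that the subsheaf $F_N=\theta_t^{-1}(\cO_{X'}\otimes N)$ has nonzero image in $\cO_{X'}\otimes N$. Since $X'$ is reduced and irreducible, this image is nonzero at the generic point of $X'$, and hence it has nonzero stalk at every point of every smooth chart of $X'$.

For each $i\in I$, choose a smooth morphism $A_i\to X$ with $A_i$ affine, and a point $x_i\in A_i$ lying over $C_i$. Let $(R_i,\mathfrak{n}_i)$ be the local ring of $A_i\times_XX'$ at $x_i$. Choose $s_i\in F_N(A_i)$ such that the germ $c_i\in R_i\otimes N$ of $\theta_t(s_i)$ is nonzero. We have $c_i\in M_i\otimes N$, for some finite dimensional subspace $M_i\subseteq R_i$. By Krull's intersection theorem there is an integer $g(i)$ such that $M_i\cap\mathfrak{n}_i^{g(i)}=0$.

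For each $j\in J$, choose an affine neighbourhood $B_j$ of $y_j$ in $Y$ and put $S_j=\cO_{Y',y_j}$. By clearing denominators we find $\beta_j\in\cO_Y(B_j)$, not vanishing at $\eta$, such that $\beta_jt$ is the germ of a section $t_j\in G(B_j)$ and $\beta_jN\subseteq S_j$. Again there is an integer $h(j)$ such that $\beta_jN\cap\fm_j^{h(j)}S_j=0$.

Now take $i$ and $j$ with $n:=f(i,j)>\max\{g(i),h(j)\}$. The image of $\theta(s_i\otimes t_j)$ in $R_i\otimes S_j$ is $(1\otimes\beta_j)c_i$, a nonzero element of $M_i\otimes\beta_jN$. This subspace embeds in $(R_i/\mathfrak{n}_i^n)\otimes(S_j/\fm_j^nS_j)$. But every section of $\cK$ over $A_i\times B_j$ maps to zero there, because $\fa_iR_i\subseteq\mathfrak{n}_i$. This contradiction proves the first assertion, and the second one follows from corollary \ref{cor.sections}.
\end{proof}

\begin{rem}
Every object of the tensor product of the abelian categories $Qcoh(X)$ and $Qcoh(Y)$, in the sense of \cite{Br,LRS}, is a quotient of a direct sum of elementary tensors. So the sheaf $\cK$ shows that the abelian K\"unneth formula fails for $X$ and $Y$ too.
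\end{rem}

\section{Deligne's formula holds on tame products}\label{sect.Deligne}

In this section $X$ and $Y$ are schemes. Any open immersion $j:O\to X$ is quasi--compact, so $j_*$ preserves quasi--coherence and colimits, commutes with restriction to open sets and satisfies the projection formula. If $Z=X\setminus O$, we say that $F\in D(X)$ is \emph{supported on} $Z$ when $j^*F=0$. Each $F$ fits into a triangle $\Gamma_ZF\to F\to j_*j^*F$, where $\Gamma_ZF$ is supported on $Z$.

We shall use two standard facts about a noetherian ring $R$ and an ideal $\fa\subseteq R$.
\begin{enumerate}
\item[(A)] If $M$ is a finitely generated module, $C$ is a bounded complex of modules and $O=\Spec R\setminus V(\fa)$, then $\varinjlim_n\Hom_{D(R)}(\fa^nM,C)\cong\Hom_{D(O)}(M|_O,C|_O)$. This is Deligne's formula \cite{De}, applied to an injective resolution of $C$.
\item[(B)] A morphism from a perfect complex to a complex with $\fa$-power torsion cohomology factors through a perfect complex with $\fa$-power torsion cohomology. Indeed, the complexes with $\fa$-power torsion cohomology form the localizing subcategory generated by a Koszul complex (see \cite[Section 6]{BN}).
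\end{enumerate}

The irreducible components of a closed subset of $X$ form a locally finite family. So the generic point of each of them has a neighbourhood that meets none of the others. Our inductions will be based on the following observation.

\begin{lema}\label{lem.excision}
Let $Z\subseteq X$ be a nonempty closed subset of finite dimension, with irreducible components $Z_\gamma$. For each $\gamma$, let $O_\gamma$ be an open neighbourhood in $X$ of the generic point of $Z_\gamma$ that meets no other component, and put $Z'=Z\setminus\bigcup_\gamma O_\gamma$. Then $\dim Z'<\dim Z$. Moreover, if $F,G\in D(X)$ and $G$ is supported on $Z$, then for each open set $O\subseteq X$ restriction gives an isomorphism
$$\RHom_{O\setminus Z'}(F,G)\cong\prod_\gamma\RHom_{O\cap O_\gamma}(F,G).$$
\end{lema}
\begin{proof}
The closed set $Z'$ contains none of the generic points of $Z$, which gives the first assertion. For the second, we use descent for the cover of $O\setminus Z'$ by $O\setminus Z$ and the sets $O\cap O_\gamma$. The complex $G$ vanishes on $O\setminus Z$ and on the intersection of any two distinct members of this cover.
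\end{proof}

Let $U\subseteq X$ be a nonempty affine open set. Its closure $\overline{U}$ is a finite union of irreducible components of $X$, and $\dim\overline{U}=\dim U$.

\begin{defi}
We denote by $\mathrm{Id}(U)$ the set of coherent ideals $\cI\subseteq\cO_X$ which are supported on $\overline{U}$ and satisfy $\cI|_U=\cO_U$.
\end{defi}

This set is nonempty, since it contains the annihilator of the ideal of functions that restrict to zero on $U$. It is closed under multiplication by coherent ideals that are trivial on $U$, and so it is directed by reverse inclusion. When $X$ is singular these ideals need not be perfect complexes. The next lemma compensates for that, and it is what allows us to deal with unbounded complexes.

\begin{lema}\label{lem.perfect}
Each $\cI\in\mathrm{Id}(U)$ contains an ideal $\cI'\in\mathrm{Id}(U)$ such that every point of $X$ has a neighbourhood on which the inclusion $\cI'\to\cI$ factors through a perfect complex.
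\end{lema}
\begin{proof}
Given a morphism $u:M'\to M$ of coherent sheaves and an integer $e\geq1$, let $B_e(u)$ be the set of points $x$ for which the map $\Ext^e_{\cO_{X,x}}(M_x,N)\to\Ext^e_{\cO_{X,x}}(M'_x,N)$ is nonzero, for some $\cO_{X,x}$-module $N$. On an affine open set, take a resolution of $M$ by finitely generated free modules, with $e$-th syzygy $\Omega$ and canonical class $\omega\in\Ext^e(M,\Omega)$. Every class in $\Ext^e(M_x,N)$ is the image of $\omega$ under a morphism $\Omega_x\to N$. Hence, on this open set, $B_e(u)$ is the support of the element $u^*\omega$. It follows that $B_e(u)$ is closed and that, near each point outside it, $u$ factors through the fibre of $\omega:M\to\Omega[e]$, which is perfect. We also have $B_{e+1}(u)\subseteq B_e(u)$, by dimension shifting in $N$, and $B_e(uv)\subseteq B_e(u)\cap B_e(v)$. For an inclusion of ideals in $\mathrm{Id}(U)$, the set $B_e$ is contained in $\overline{U}\setminus U$.

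Put $d=\dim U$. We prove the following by descending induction on $c=d,d-1,\ldots,-1$: there is an $e$ such that each $\cI\in\mathrm{Id}(U)$ contains some $\cI'\in\mathrm{Id}(U)$ with $\dim B_e(\cI'\to\cI)\leq c$. The case $c=d$ is trivial. The case $c=-1$, in which this set is empty, gives the lemma.

Suppose that the claim holds for $c\geq0$, with the integer $e$. Choose a chain $\cI=\cI_0\supseteq\cI_1\supseteq\cdots\supseteq\cI_{d+1}$ in $\mathrm{Id}(U)$ such that the union $B$ of the sets $B_e(\cI_{r+1}\to\cI_r)$ has dimension at most $c$. Let $x$ be the generic point of an irreducible component of $B$. The punctured spectrum $S$ of $\cO_{X,x}$ does not meet $B$. Let $\omega\in\Ext^{e+d}(\cI_x,\Omega)$ be the canonical class of a resolution of $\cI_x$, and consider the spectral sequences
$$H^p(S,\mathcal{E}xt^q(\cI_r,\Omega))\Longrightarrow\Ext^{p+q}_S(\cI_r,\Omega).$$
These sheaves are supported on a noetherian space of dimension at most $d$, so only the terms with $p\leq d$ occur. In total degree $e+d$ we then have $q\geq e$, and each inclusion $\cI_{r+1}\to\cI_r$ induces the zero map on the sheaves $\mathcal{E}xt^q$ over $S$. So each inclusion raises the filtration degree, and the composition of the $d+1$ inclusions kills $\omega|_S$. By (A), there is an integer $n_x$ such that $\omega$ vanishes on $\fm_x^{n_x}(\cI_{d+1})_x$.

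Let $\fp_x$ be the radical ideal of the closure of $x$, and put $\cI'=\cI_{d+1}\prod_x\fp_x^{n_x}$, where $x$ ranges over the generic points of the components of $B$. The product is locally finite and trivial on $U$, so $\cI'\in\mathrm{Id}(U)$. The closed set $B_{e+d}(\cI'\to\cI)$ is contained in $B$ and contains none of these points $x$. Therefore its dimension is at most $c-1$.
\end{proof}

We can now prove the main result of this section.

\begin{teor}\label{teor.Deligne}
Let $U\subseteq X$ and $V\subseteq Y$ be nonempty affine open sets such that $(\ell(\overline{U}),\ell(\overline{V}))$ is tame. For every $W\in D(X\times Y)$, restriction to $U\times V$ induces a bijection
$$\varinjlim_{\cI\in\mathrm{Id}(U),\ \cJ\in\mathrm{Id}(V)}\Hom(\cI\boxtimes\cJ,W)\longrightarrow H^0(U\times V,W).$$
\end{teor}
\begin{proof}
Both sides are homological functors of $W$, and the map is bijective, term by term, when $W$ is a direct image from $U\times V$. So it is enough to show that the colimit is zero when $W|_{U\times V}=0$.

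Let then $\varphi:\cI\boxtimes\cJ\to W$ be a morphism. It is zero on the complement of the finite dimensional closed set $(\overline{U}\times\overline{V})\setminus(U\times V)$. Indeed, this complement is the disjoint union of $U\times V$, where the target vanishes, and of an open set where the source vanishes. By induction on the dimension, our task is reduced to the following claim. \emph{If $\varphi$ is zero on the complement of a nonempty closed set $Z\subseteq(\overline{U}\times\overline{V})\setminus(U\times V)$ then, after replacing $\cI$ and $\cJ$ by smaller members of $\mathrm{Id}(U)$ and $\mathrm{Id}(V)$, it is zero on the complement of a closed subset of $Z$ of smaller dimension.}

Under this hypothesis $\varphi$ lifts to a morphism $\psi:\cI\boxtimes\cJ\to G:=\Gamma_ZW$. Choose $\cI_1\subseteq\cI$ and $\cJ_1\subseteq\cJ$ as in lemma \ref{lem.perfect}.

We first work near the generic point $z$ of a component of $Z$, with images $x\in\overline{U}$ and $y\in\overline{V}$. Choose affine neighbourhoods $A=\Spec R$ of $x$ and $B$ of $y$, together with factorizations $\cI_1|_A\to K\to\cI|_A$ and $\cJ_1|_B\to L\to\cJ|_B$ of the inclusions, where $K$ and $L$ are perfect. Let $O\subseteq A\times B$ be an affine neighbourhood of $z$ that meets no other component of $Z$, and put $C=\RHom_O(\cO_A\boxtimes L,G)\in D(R)$. We have $\Hom_O(M\boxtimes L,G)=\Hom_{D(R)}(M,C)$, naturally in $M\in D(R)$. Let $\fp\subseteq R$ be the prime ideal of $x$. Since $L$ is perfect and $Z\cap O$ maps into $V(\fp)$, the cohomology of $C$ is $\fp$-power torsion. By (B), the morphism $K\to C$ induced by $\psi$ factors through a perfect complex $C'$ with $\fp$-power torsion cohomology. By (A), the composition $\fp^n\cI_1(A)\to K\to C'$ is zero for some $n$. Hence $\psi$ restricts to zero on $(\fp^n\cI_1|_A\boxtimes\cJ_1)|_O$. The same argument applies with the factors exchanged. An inclusion between stalks of coherent ideals extends to a neighbourhood, so we obtain an integer $n(z)$ with the following property:
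\begin{enumerate}
\item[$(*)$] If $\cI_2\subseteq\cI_1$ and $\cJ_2\subseteq\cJ_1$ are coherent ideals such that $(\cI_2)_x\subseteq\fm_x^{n(z)}(\cI_1)_x$ or $(\cJ_2)_y\subseteq\fm_y^{n(z)}(\cJ_1)_y$, then the restriction of $\psi$ to $\cI_2\boxtimes\cJ_2$ is zero on a neighbourhood of $z$.
\end{enumerate}

We now use tameness to meet these conditions for all $z$ at once. Cover $\overline{U}$ by quasi--compact open subsets $(X_i)_{i\in I}$ of $X$, where $I$ is well--ordered with least element $0$, $X_0=U$ and $|I|\leq\ell(\overline{U})+1$. Cover $\overline{V}$ by $(Y_j)_{j\in J}$ in the same way, with $Y_0=V$. By lemma \ref{lem.tame}, the pair $(|I|,|J|)$ is tame. Let $\iota:\overline{U}\to I$ and $\iota':\overline{V}\to J$ be the functions of lemma \ref{lem.strata}. We say that $z$ has \emph{type} $(\iota(x),\iota'(y))$. The type $(0,0)$ does not occur, because $Z$ does not meet $U\times V$. There are only finitely many $z$ of a given type $(i,j)$, since they lie in the noetherian scheme $X_i\times Y_j$. Let $f(i,j)$ be the largest of their numbers $n(z)$, or $0$ if there are none. Choose $g$ and $h$ with $f(i,j)\leq\max\{g(i),h(j)\}$, and enlarge them so that $g(i)\geq f(i,0)$ and $h(j)\geq f(0,j)$. Then, for each $z$ of type $(i,j)$, either $i\neq0$ and $g(i)\geq n(z)$, or $j\neq0$ and $h(j)\geq n(z)$.

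Let $\fa_i\subseteq\cO_X$ and $\fa'_j\subseteq\cO_Y$ be the radical ideals of the closures of $\iota^{-1}(i)$ and $\iota'^{-1}(j)$, and put
$$\cI_2=\cI_1\prod_{i\neq0}\fa_i^{g(i)},\qquad\cJ_2=\cJ_1\prod_{j\neq0}(\fa'_j)^{h(j)}.$$
The products are locally finite by lemma \ref{lem.strata}, and they are trivial on $U$ and on $V$. So $\cI_2\in\mathrm{Id}(U)$ and $\cJ_2\in\mathrm{Id}(V)$, and the hypothesis of $(*)$ holds for every $z$. Thus the restriction of $\psi$ to $\cI_2\boxtimes\cJ_2$ is zero on a neighbourhood of each $z$, which we may take to meet no other component of $Z$. By lemma \ref{lem.excision}, this restriction is zero on the complement of a closed set $Z'\subseteq Z$ of smaller dimension. The same is then true for $\varphi$, and the claim is proved.
\end{proof}

Taking $Y=\Spec k$, we get the following formula for any scheme $X$, any nonempty affine open set $U\subseteq X$ and any $F\in D(X)$:
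\begin{equation}\label{eq.Deligne}
\varinjlim_{\cI\in\mathrm{Id}(U)}\Hom(\cI,F)\cong H^0(U,F).
\end{equation}

\begin{cor}\label{cor.generation}
Let $\mathcal{U}$ be an affine open cover of a scheme $X$, with inclusions $j_U:U\to X$. The objects $j_{U*}\cO_U$, with $U\in\mathcal{U}$, generate $D(X)$ as a localizing subcategory.
\end{cor}
\begin{proof}
Let $\mathcal{L}$ be the localizing subcategory that they generate. It contains all direct images from open subsets of members of $\mathcal{U}$, because $\cO_U$ generates $D(U)$. We show by induction on $\dim Z$ that it contains every $F$ supported on a finite dimensional closed set $Z$.

Choose the sets $O_\gamma$ of lemma \ref{lem.excision} inside members of $\mathcal{U}$, and let $j:X\setminus Z'\to X$ be the inclusion. The direct image $F_\gamma$ of $F|_{O_\gamma}$ in $D(X)$ is supported on $Z_\gamma$. So the family $(F_\gamma)$ is locally finite, and its direct sum is also its product in $D(X)$. The natural morphism $j_*j^*F\to\prod_\gamma F_\gamma$ is an isomorphism on sections over each affine open set, by lemma \ref{lem.excision}. Hence $j_*j^*F\in\mathcal{L}$. We also have $\Gamma_{Z'}F\in\mathcal{L}$ by induction, and therefore $F\in\mathcal{L}$.

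In particular, $\mathcal{L}$ contains the ideals in $\mathrm{Id}(U)$, for every nonempty affine open set $U$. By (\ref{eq.Deligne}), the right orthogonal of $\mathcal{L}$ is zero. As $\mathcal{L}$ is generated by a set, it follows that $\mathcal{L}=D(X)$.
\end{proof}

\section{Pairs of schemes with and without a K\"unneth formula}\label{sect.main}

We begin with a property of $\Psi$ that does not depend on tameness.

\begin{lema}\label{lem.conservative}
For any schemes $X$ and $Y$, the functor $\Psi$ is conservative.
\end{lema}
\begin{proof}
Suppose that $\Psi N=0$. The category $D(X)\otimes D(Y)$ is symmetric monoidal, with unit $\cO_X\odot\cO_Y$, and the objects whose product with $N$ is zero form a localizing subcategory. Let $U\subseteq X$ and $V\subseteq Y$ be affine open sets. By the projection formula, the product of $N$ with $j_{U*}\cO_U\odot j_{V*}\cO_V$ is $(j_{U*}\otimes j_{V*})(j_U^*\otimes j_V^*)N$. This is zero, because $(j_U^*\otimes j_V^*)N$ corresponds to $(\Psi N)|_{U\times V}$ under the equivalence $D(U)\otimes D(V)\simeq D(U\times V)$. Applying corollary \ref{cor.generation} to each factor in turn, we see that our subcategory contains the unit. Therefore $N=0$.
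\end{proof}

\begin{teor}\label{teor.main}
Let $X$ and $Y$ be schemes locally of finite type over a field. The following assertions are equivalent:
\begin{enumerate}
\item $\Psi:D(X)\otimes D(Y)\to D(X\times Y)$ is an equivalence.
\item $\Psi$ is fully faithful.
\item $\Psi$ is essentially surjective.
\item Every quasi--coherent sheaf on $X\times Y$ is a quotient of a direct sum of exterior products of quasi--coherent sheaves.
\item For all irreducible components $X'$ of $X$ and $Y'$ of $Y$, either one of $X'$, $Y'$ is quasi--compact, or one of the cardinals $\ell(X')$, $\ell(Y')$ equals $\aleph_0$ and the other is less than $\fb$.
\end{enumerate}
\end{teor}
\begin{proof}
By lemma \ref{lem.tame}, assertion 5 says that all the pairs $(\ell(X'),\ell(Y'))$ are tame. The implication $1)\Rightarrow2)$ is clear, $3)\Rightarrow4)$ is corollary \ref{cor.sections} and $4)\Rightarrow5)$ follows from theorem \ref{teor.no maps}.

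$2)\Rightarrow3)$ The essential image of a fully faithful colimit preserving functor is a localizing subcategory. That of $\Psi$ contains $j_{U*}\cO_U\boxtimes j_{V*}\cO_V\cong j_{U\times V*}\cO_{U\times V}$, for all affine open sets $U\subseteq X$ and $V\subseteq Y$. By corollary \ref{cor.generation}, it is all of $D(X\times Y)$.

$5)\Rightarrow1)$ Let $\Phi$ be the right adjoint of $\Psi$ and let $\epsilon:\Psi\Phi W\to W$ be the counit. Fix nonempty affine open sets $U\subseteq X$ and $V\subseteq Y$. The cardinal $\ell(\overline{U})$ is the largest of the cardinals $\ell(X')$, where $X'$ ranges over the finitely many components that meet $U$, and similarly for $V$. So theorem \ref{teor.Deligne} applies. We claim that $H^0(U\times V,\epsilon)$ is bijective.

By that theorem, each class in $H^0(U\times V,W)$ is the image of $1$ under a morphism $\Psi(\cI\odot\cJ)=\cI\boxtimes\cJ\to W$. Such a morphism factors through $\epsilon$, and this proves surjectivity.

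Let now $\zeta\in H^0(U\times V,\Psi\Phi W)$ satisfy $\epsilon(\zeta)=0$. By corollary \ref{cor.sections}, we have $\zeta=(\Psi\varphi)(s\otimes t)$, for some $\varphi:P\odot Q\to\Phi W$. By (\ref{eq.Deligne}), the classes $s$ and $t$ are the images of $1$ under morphisms $\cI\to P$ and $\cJ\to Q$, with $\cI\in\mathrm{Id}(U)$ and $\cJ\in\mathrm{Id}(V)$. So we may assume that $P=\cI$, $Q=\cJ$ and $s=t=1$. The adjoint $\epsilon\circ\Psi\varphi:\cI\boxtimes\cJ\to W$ of $\varphi$ takes $1$ to zero. By theorem \ref{teor.Deligne}, it becomes zero after shrinking $\cI$ and $\cJ$. By adjunction $\varphi$ becomes zero too, and hence $\zeta=0$.

Applying the claim to all shifts of $W$ and to all $U$ and $V$, we see that the counit is an isomorphism. By the triangle identity, $\Psi$ takes the unit to an isomorphism. Then the unit is an isomorphism by lemma \ref{lem.conservative}.
\end{proof}

It remains to exhibit smooth irreducible schemes with a given value of $\ell$.

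\begin{ejems}\label{ejems}
\begin{enumerate}
\item For an infinite cardinal $\kappa$, let $\mathbb{A}_\kappa$ be the affine line with $\kappa$ origins, obtained by gluing $\kappa$ copies of $\mathbb{A}^1$ along $\mathbb{A}^1\setminus\{0\}$. It is a smooth irreducible curve. A quasi--compact open set contains only finitely many origins, so $\ell(\mathbb{A}_\kappa)=\kappa$.
\item For an infinite subset $\Lambda\subseteq k$, let $S_\Lambda$ be obtained by gluing the planes $\Spec k[x,t_a]$, with $a\in\Lambda$, along their open subsets $x\neq0$. These are identified with $\Spec k[x^{\pm1},y]$ by $y=a+xt_a$. The result is a smooth irreducible surface, an algebraic version of Pr\"ufer's surface. It is separated, since $x^{-1}=(t_a-t_b)/(b-a)$ for $a\neq b$. A quasi--compact open set meets only finitely many of the lines $x=0$, so $\ell(S_\Lambda)=|\Lambda|$.
\item Let $\mathcal{N}$ be the N\'eron model, locally of finite type, of $\mathbb{G}_m$ over $\mathbb{A}^1_{\mathbb{C}}$ (see \cite[Section 10.1]{BLR}). It is a smooth, separated and irreducible surface. It is covered by copies of $\mathbb{G}_m\times\mathbb{A}^1$ indexed by the divisors on $\mathbb{A}^1$, and its fibre over each closed point has components indexed by $\mathbb{Z}$. Each copy meets only finitely many non--identity components of fibres, so $\ell(\mathcal{N})=2^{\aleph_0}$.
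\end{enumerate}
\end{ejems}

\begin{cor}\label{cor.counterexamples}
Over any field, the K\"unneth formula fails for $X=Y=\mathbb{A}_{\aleph_1}$. Over $\mathbb{C}$, it fails for the smooth separated surfaces $X=Y=\mathcal{N}$, and also for $X=S_{\mathbb{Z}}$ and $Y=S_{\mathbb{C}}$. In each case $\Psi$ is neither fully faithful nor essentially surjective.
\end{cor}
\begin{proof}
Since $\fb\leq2^{\aleph_0}$, assertion 5 of theorem \ref{teor.main} fails in each case.
\end{proof}

\begin{cor}\label{cor.independence}
The K\"unneth formula holds for $X=\mathbb{A}_{\aleph_0}$ and $Y=\mathbb{A}_{\aleph_1}$ if, and only if, $\fb>\aleph_1$. In particular, if ZFC is consistent then it neither proves nor refutes the formula for these two curves over $\mathbb{Q}$.
\end{cor}
\begin{proof}
The first assertion is a case of theorem \ref{teor.main}. The continuum hypothesis implies $\fb=\aleph_1$, whereas Martin's axiom together with $2^{\aleph_0}>\aleph_1$ implies $\fb>\aleph_1$ (see \cite{Bl}).
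\end{proof}

We end with an application in which no uncountable cardinal appears. Recall from \cite{Ga} that a stack $X$ is \emph{$1$-affine} when the adjunction between presentable $D(X)$-module categories and sheaves of categories on $X$ is an equivalence. The unit of this adjunction, at a module category $\cC$, is the functor $\cC\to\varprojlim_S\big(D(S)\otimes_{D(X)}\cC\big)$, where $S$ ranges over the affine derived schemes mapping to $X$. Quasi--compact and quasi--separated schemes are $1$-affine, by \cite{Ga}.

\begin{cor}\label{cor.1-affine}
Let $X$ be a stack having an irreducible component that is not quasi--compact. Then the K\"unneth formula fails for $X$ and $\mathbb{A}_\fb$, and $X$ is not $1$-affine. This applies to the stack $\Bun_n$ of vector bundles of rank $n\geq2$ on a smooth connected projective curve over an algebraically closed field.
\end{cor}
\begin{proof}
Put $Y=\mathbb{A}_\fb$. By lemma \ref{lem.tame} and theorem \ref{teor.no maps}, the functor $\Psi$ is not an equivalence. Consider the module category $\cC=D(X)\otimes D(Y)$. For affine $S$ we have $D(S)\otimes_{D(X)}\cC\simeq D(S)\otimes D(Y)\simeq D(S\times Y)$, because $D(S)$ is dualizable. The limit of these categories is $D(X\times Y)$, and the unit at $\cC$ is $\Psi$. Hence $X$ is not $1$-affine.

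Finally, the bundles of degree zero form a connected component of the smooth stack $\Bun_n$, and hence an irreducible one. It is not quasi--compact, since it contains the bundles $\cO(mp)\oplus\cO(-mp)\oplus\cO^{n-2}$, for a fixed closed point $p$ and all $m\geq0$, whose spaces of global sections have unbounded dimension.
\end{proof}

\end{document}
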